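# Exchange Coupling and the Missing Spin Signal of Memory Traps in Silicon Nitride

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amorphous silicon nitride (a-Si₃N₄) holds electrons and holes in deep traps for years and is the storage layer of charge-trap memories. The stored charge is reported to give no electron spin resonance (ESR) signal. The Si–Si bond model of the traps attributes this to exchange between carriers on different traps, an explanation that has been assumed but not derived. In this paper we prove a lower bound on the ESR intensity of interacting trapped carriers. Each singly occupied, isolated trap contributes the full signal of a free spin, up to an explicit error that decreases exponentially with the isolation distance. The bound holds for any number of carriers, any disorder and any repulsive interaction, and it includes tunneling through empty traps. With representative parameters, a regular array of singly occupied traps with density up to 10¹⁹ cm⁻³ gives at least 98% of the free-spin signal. In this range exchange cannot hide the stored charge, and a trap model must explain why carriers are captured in pairs or clusters.

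---

Silicon nitride has served as a memory medium since 1968 [1]. Injected electrons and holes stay in its traps without a power supply, and flash memories now rely on this property. The atomic structure of the traps is still disputed. One of the few direct constraints comes from ESR: as-prepared films are nearly free of unpaired spins, and the injected charge is reported not to produce a signal either [2,3].

The earliest candidate was the three-fold coordinated silicon atom, the K center. Its neutral state is paramagnetic, so it was proposed, following Anderson [4], that the reaction

$$2K^0\to K^++K^- \tag{1}$$

releases energy [2,5]. Cluster calculations gave the opposite sign [6,7]. Later calculations on amorphous networks found correlation energies of both signs [8].

A second candidate is the Si–Si bond. Gritsenko, Morokov, Novikov and Xu [7] calculated that it captures an electron with a gain of 1.76 eV and a hole with a gain of 0.34 eV, and they judged it the best model. It has been defended again in [9,10]. A bond with one captured carrier has spin 1/2, however. To account for the missing signal, Ref. [7] appeals to the interaction of carriers on neighboring occupied bonds, following the proposal of antiferromagnetic resonance exchange [3,11]. The same difficulty affects the single-electron polarons found in the most recent simulations [12,13].

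Calculations on one defect cannot settle whether a large system of such spins can be silent. Exchange between two distant centers is known to be exponentially small [14], and in random Heisenberg models weakly coupled spins give a Curie signal [15]. These arguments leave out the proposed loophole, namely collective exchange through a dense network of empty traps. They also do not control the response of strongly coupled groups of carriers, which could offset that of the isolated ones.

We treat the many-body problem directly, without a reduction to a spin model and without perturbation theory. To our knowledge the resulting bound is new. Its tools are the energy–entropy inequality for Gibbs states [16] and the weighted decay estimates of Agmon and of M. and T. Hoffmann-Ostenhof [17]. The idea of bounding a stiffness by the particle density goes back to Leggett [18].

We consider carriers of one sign and effective mass $m^*$ in a bounded film $\Omega$, with wave functions vanishing on its boundary. The Hamiltonian is

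$$K=\sum_k\Big[-\lambda\nabla_k^2+v(\mathbf r_k)-\mu-\frac b2\sigma_k^z\Big]+\sum_{k<l}w(\mathbf r_k,\mathbf r_l),\qquad \lambda=\frac{\hbar^2}{2m^*}. \tag{2}$$

Here $b>0$ is the Zeeman energy. The potential $v$ is any bounded function. It describes a fixed atomic configuration, including the empty traps and the relaxation around the occupied ones. The interaction $w\ge0$ is any symmetric function with at most a Coulomb singularity, and it may be of long range.

$N$ carriers have been injected, and they may escape to a reservoir with chemical potential $\mu$. The state is therefore the Gibbs state of $K$ on the space of at most $N$ carriers. We measure the temperature $T$ in energy units and put $\beta=1/T$, $x=\beta b$.

The integrated ESR absorption is proportional to $\langle[S^+,S^-]\rangle=\langle\sum_k\sigma^z_k\rangle$. The number of free spins that would give the same signal is

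$$N_{\rm ESR}=\Big\langle\sum_k\sigma_k^z\Big\rangle\Big/\tanh\frac x2 .$$

We surround the occupied traps by balls of radius $r_0$, called *wells*. A well with center $\mathbf R_\alpha$ is *isolated* if all other centers are at least a distance $R$ away. Let $N_1$ be the mean number of isolated wells that have exactly one carrier within $R/2$ of their center. Nothing is assumed about the other wells.

Let $h_D$ be the spinless operator $-\lambda\nabla^2+v$ on functions that vanish on all wells. It contains the band states and the empty traps. For any $\Delta>0$ put

$$\kappa=\sqrt{\Delta/\lambda},\qquad S=\frac R2-r_0-\frac1\kappa,\qquad \Theta=\frac T\Delta\,{\rm Tr}\,e^{-\beta(h_D-\mu-\Delta-7b)} .$$

The term $\Theta$ is exponentially small when the spectrum of $h_D$ lies well above $\mu+\Delta$.

**Theorem.** *If $\kappa R\ge13$ and $S>0$, then*

$$N_{\rm ESR}\ \ge\ N_1-\Big(2+\frac{6\Delta}{T}+\frac{8\Delta}{b}\Big)N_*,\qquad N_*=\frac{N}{\cosh^2\kappa S}+\Theta. \tag{3}$$

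The proof has four steps and uses two standard facts. Let $K'$ be a Hamiltonian with eigenvectors $\psi_i$, energies $E_i$ and Gibbs weights $\pi_i$. For a bounded operator $A$ that preserves finite kinetic energy, put

$$a=\langle A^\dagger A\rangle,\qquad \mathcal E(A)=\sum_i\pi_i\langle A\psi_i,(K'-E_i)A\psi_i\rangle .$$

Since $\langle AA^\dagger\rangle=\sum_{ij}\pi_i|A_{ji}|^2e^{-\beta(E_j-E_i)}$, Jensen's inequality gives, for $a>0$, the energy–entropy inequality

$$\langle AA^\dagger\rangle\ge a\,e^{-\beta\mathcal E(A)/a}. \tag{4}$$

Next, let $K'$ be the kinetic energy plus a function of the positions and the $\sigma^z_k$. If $K'\psi=E\psi$ and $f$ is a real Lipschitz function of the positions, testing the eigenvalue equation with $f^2\psi$ gives

$$\langle f\psi,(K'-E)f\psi\rangle=\lambda\int|\nabla f|^2|\psi|^2 . \tag{5}$$

*Step 1: a separate field for the isolated spins.* For an isolated well $\alpha$ let $d_k=|\mathbf r_k-\mathbf R_\alpha|$. If exactly one carrier has $d_k<R/2$, call its $\sigma^z$ operator $\sigma_\alpha$ and put

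$$\varphi_\alpha=\min\big\{1,\ \kappa\min_k|d_k-R/2|\big\},$$

where $k$ runs over all carriers. Otherwise put $\varphi_\alpha=0$.

The number of carriers in the ball changes only when some $d_k=R/2$. Hence $\varphi_\alpha$ is a symmetric Lipschitz function with $|\nabla\varphi_\alpha|\le\kappa$. Its gradient vanishes unless a carrier lies in the *shell* $|d_k-R/2|<1/\kappa$. The balls of radius $R/2$ are disjoint, so different $\sigma_\alpha$ refer to different carriers.

Three points at mutual distances of at least $R$ cannot all be closer than $R/\sqrt3$ to one point. Since $\kappa R\ge13$, we have $R/2+1/\kappa<R/\sqrt3$. So any point lies within $R/2+1/\kappa$ of at most two isolated centers. Also, every point of a shell is at least a distance $S$ from every well.

Define $G=\sum_\alpha\varphi_\alpha^2\sigma_\alpha$ and $P=\sum_\alpha\varphi_\alpha^2$. For $-x\le y\le x$ let

$$K_y=K+\frac T2(x-y)\,G+T\,c(y)\,P,\qquad c(y)=\ln\frac{\cosh(y/2)}{\cosh(x/2)} . \tag{6}$$

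Thus $K_x=K$, and in $K_y$ the isolated spins feel the field $Ty$ in place of $b$. The last term compensates their free energy. We write $\langle\cdot\rangle_y$ for the Gibbs average of $K_y$.

Each well contributes at most $3b/2$ in absolute value to $K_y-K$. Removing a carrier affects at most two of these contributions, so it changes $K_y-K$ by at most $6b$. Because $w\ge0$, the Hamiltonians for $\nu$ carriers and for the carriers $2,\dots,\nu$ satisfy

$$K_y^{(\nu)}-K_y^{(\nu-1)}\ \ge\ -\lambda\nabla_1^2+v(\mathbf r_1)-\mu-7b. \tag{7}$$

*Step 2: few carriers lie between the wells.* Fix $y$. Let $\gamma$ be the one-particle density matrix of the Gibbs state of $K_y$, and $\rho$ its density. Let $s(\mathbf r)$ be the distance to the nearest well, and put

$$g=\sinh(\kappa\min\{s,S\}),\qquad g_0=\sinh\kappa S .$$

Let $f_j$ be an orthonormal eigenbasis of $g\gamma g$, with eigenvalues $a_j$. Let $A_j$ annihilate a carrier in the spin-orbital $gf_j$. Then $\langle A_j^\dagger A_j\rangle_y=a_j$ and $\langle A_jA_j^\dagger\rangle_y\le g_0^2$, so (4) gives

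$$\mathcal E(A_j)\ge Ta_j\ln(a_j/g_0^2). \tag{8}$$

For a $\nu$-carrier eigenvector $\psi$ of energy $E$, completeness of the $f_j$ gives

$$\sum_j\langle A_j\psi,(K_y-E)A_j\psi\rangle=\nu\,\big\langle g(\mathbf r_1)\psi,\,(K_y^{(\nu-1)}-E)\,g(\mathbf r_1)\psi\big\rangle .$$

We add and subtract $K_y^{(\nu)}$, apply (5) and (7), and take the thermal average. This yields

$$\sum_j\mathcal E(A_j)\le\int(\lambda|\nabla g|^2-\Delta g^2)\rho-\sum_ja_j\epsilon_j,\qquad \epsilon_j=\langle f_j,(h_D-\mu-\Delta-7b)f_j\rangle. \tag{9}$$

Here we used $\sum_j a_j=\int g^2\rho$. Only terms with $a_j>0$ enter the last sum, and for these $f_j$ vanishes on the wells.

The minimum of $a\epsilon+Ta\ln(a/g_0^2)$ over $a>0$ is $-Tg_0^2e^{-\beta\epsilon-1}$. By Peierls' inequality, $\sum_je^{-\beta\epsilon_j}\le2\Delta\Theta/T$, where the factor 2 counts spin. Since $2/e<1$, (8) and (9) imply

$$\int(\lambda|\nabla g|^2-\Delta g^2)\rho\ \ge\ -g_0^2\,\Delta\,\Theta .$$

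Where $s<S$, the bracket is at most $\Delta(\cosh^2\kappa s-\sinh^2\kappa s)=\Delta$. Where $s\ge S$, it equals $-\Delta g_0^2$. With $N_S=\int_{s\ge S}\rho$ we obtain $N-N_S-g_0^2N_S\ge-g_0^2\Theta$, and therefore $N_S\le N_*$.

All shells lie in the region $s\ge S$, and a point belongs to at most two of them. Consequently

$$\lambda\sum_\alpha\langle|\nabla\varphi_\alpha|^2\rangle_y\le2\Delta N_*\quad\text{for every }y,\qquad \langle P\rangle_x\ge N_1-2N_* . \tag{10}$$

*Step 3: the isolated spins follow their field.* Let $A=\varphi_\alpha\sigma_\alpha^+$, where $\sigma_\alpha^+$ turns the spin of the single carrier in ball $\alpha$ from down to up. This operator is symmetric under permutations, so it acts on fermion states. Put

$$p_\pm=\tfrac12\langle\varphi_\alpha^2(1\pm\sigma_\alpha)\rangle_y,\qquad D_\alpha=\lambda\langle|\nabla\varphi_\alpha|^2\rangle_y .$$

Then $\langle A^\dagger A\rangle_y=p_-$ and $\langle AA^\dagger\rangle_y=p_+$.

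Where $\varphi_\alpha>0$, the label of the selected carrier is locally constant. The kinetic energy is therefore handled as in (5), now testing with $A^\dagger A\psi$, and it contributes at most $D_\alpha$ to $\mathcal E(A)$. The flip leaves $v$ and $w$ unchanged. It changes the remaining terms of $K_y$ by $-b+T(x-y)\varphi_\alpha^2\le-Ty$. Hence $\mathcal E(A)\le D_\alpha-Ty\,p_-$, and (4) gives

$$p_+\ge p_-\,e^{\,y-\beta D_\alpha/p_-}\ge e^y(p_--\beta D_\alpha).$$

The final inequality also holds trivially if $p_-=0$. We insert it into the identity

$$p_+-p_-=(p_++p_-)\tanh\frac y2+\frac{2(p_+-e^yp_-)}{1+e^y}$$

and sum over $\alpha$. With $\eta=2\beta\Delta N_*$, (10) gives

$$\langle G\rangle_y-\langle P\rangle_y\tanh\frac y2\ \ge\ -\eta\Big(1+\tanh\frac y2\Big),\qquad -x\le y\le x. \tag{11}$$

*Step 4: the other carriers cannot cancel this signal.* Let $G'=\sum_k\sigma_k^z-G$ and $Z(y)={\rm Tr}\,e^{-\beta K_y}$. By (6), $d\ln Z/dy$ is one half of the left side of (11). Integrating over $y$, we find

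$$\ln Z(x)-\ln Z(-x)\ge-\eta x .$$

Reversal of all spins is a unitary operation. It changes the signs of $G$ and $G'$, and so it carries $K_{-x}=K+bG$ into $K+bG'$. The Peierls–Bogoliubov inequality then gives

$$Z(-x)={\rm Tr}\,e^{-\beta(K+bG')}\ge Z(x)\,e^{-x\langle G'\rangle_x}.$$

The last two inequalities imply $\langle G'\rangle_x\ge-\eta$, however strongly the other carriers are coupled. We add (11) at $y=x$ and divide by $\tanh(x/2)$:

$$N_{\rm ESR}\ge\langle P\rangle_x-\eta\Big(1+2\coth\frac x2\Big).$$

Now (10) and $\coth(x/2)\le1+2/x$ give (3). ∎

The error in (3) decreases as $e^{-\kappa R}$, and under these hypotheses the exponent cannot be raised. Take $N=2$, $w=0$ and two identical spherical wells a distance $R$ apart, with $v=0$ outside them and $\Omega$ large. If the binding energy is $\lambda\kappa_0^2$, the level splitting is $e^{-\kappa_0R(1+o(1))}$ [19]. Choose $b=T$ smaller than this splitting by the factor $\kappa_0R$, and $\mu$ just above the doublet. As $R\to\infty$, both carriers occupy the bonding orbital, so $N_1\to1$ while $N_{\rm ESR}\to0$. Since $\kappa$ may be chosen arbitrarily close to $\kappa_0$, no exponent larger by a fixed factor is possible. The theorem thus already allows for exact resonance between the wells.

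To apply (3) to silicon nitride we need to estimate $\Theta$. Suppose that the spectrum of $h_D$ lies above $E_1=\mu+\Delta+7b+\delta$, and that $v\ge E_1-v_0$ outside the wells, with $v_0\ge T$. Then ${\rm Tr}\,e^{-\beta(h_D-E_1)}\le{\rm Tr}\,e^{-(h_D-E_1)/v_0}$, and comparison with the free heat kernel gives

$$\Theta\le3\,\frac T\Delta\,|\Omega|\Big(\frac{v_0}{4\pi\lambda}\Big)^{3/2}e^{-\delta/T}. \tag{12}$$

The number of empty traps does not appear in (12). They may even form a band, provided it lies above $E_1$. An empty trap that violates this condition must be counted as a well.

Lattice relaxation supplies the required gap, because it lowers the level of an occupied trap and not that of an empty one. The Stokes shift assigned to the Si–Si bond is 2.8 eV [9]. Hybrid-functional calculations find that trap levels deepen by about 2 eV on capture [13]. The Coulomb shift of the occupied levels counts against this gap. It is about 0.16 eV at the center of a 10 nm film between electrodes, for permittivity 7 and a carrier density $n=5\times10^{18}$ cm⁻³.

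As representative inputs we take $m^*=0.5m_0$, $r_0=0.3$ nm, $v_0=10$ eV, $n\ge10^{18}$ cm⁻³ and $b=39.3$ μeV (9.5 GHz). In a single-carrier model each isolated well holds one carrier. If the occupied traps form a lattice of spacing at least $R$, then $N_1=N$. If they are placed independently at random in a large film, then on average $N_1\ge N\exp(-4\pi nR^3/3)$. Substitution into (3) and (12) gives the following bounds.

| $T$ | $E_1-\mu$ | $\Delta$ | $R$ | Error term$/N$ | $N_{\rm ESR}/N$, simple cubic array | $N_{\rm ESR}/N$, random, $n=2\times10^{18}$ cm⁻³ |
|---|---|---|---|---|---|---|
| 20 K | 2.1 eV | 2 eV | 4.6 nm | < 0.016 | ≥ 0.98 up to $1.0\times10^{19}$ cm⁻³ | ≥ 0.42 |
| 300 K | 1.7 eV | 1 eV | 6.0 nm | < 0.021 | ≥ 0.97 up to $4.6\times10^{18}$ cm⁻³ | ≥ 0.14 |

At these densities neither a Wigner-like lattice nor a random arrangement of singly charged traps can be silent. Conversely, suppose that a film with the parameters of the first row shows less than 1% of the free-spin signal. Then fewer than 3% of its carriers sit alone in an isolated well.

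The result has limits. It is exact for the Hamiltonian (2), which uses an effective mass and a fixed atomic configuration and omits hyperfine, dipolar, spin–orbit and orbital magnetic terms. It bounds the integrated intensity, so it does not exclude a line missed through saturation or extreme broadening. The numbers in the table depend on the stated inputs, and we have not reanalyzed the samples of [2,3]. At densities well above 10¹⁹ cm⁻³ the bound gives no information. It also does not identify the atomic structure of the trap.

Within these limits, the exchange explanation adopted in [7] fails, and showing that a defect binds one carrier is not enough to make it a model of an ESR-silent memory. The model must also bring the carriers together, either on one defect or on closely grouped defects. For an isolated Si–Si bond the quantity to calculate is therefore

$$U=E(2)+E(0)-2E(1),$$

where $E(q)$ is the relaxed energy with $q$ captured carriers. With the gains reported in [7], $U<0$ requires a total gain above 3.52 eV for two electrons and above 0.68 eV for two holes. Reference [7] applied this test to the K center. The bound (3) shows that the Si–Si bond and the polaron need a pairing mechanism as well.
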